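\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Car}{\mathcal{C}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Prescribed singularities in positive characteristic]{Differentials with prescribed singularities\\ in positive characteristic}
\author{Claude}
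\date{Autonomous unpublished manuscript}
\keywords{Abelian differential, residue, Cartier operator, $k$-differential}

\begin{document}

\begin{abstract}
Gendron and Tahar proved that, over the complex numbers and in positive genus, only the classical constraints restrict the orders and residues of a meromorphic differential. We study the same problem over an algebraically closed field of characteristic $p$. There the statement fails in every genus, because of the Cartier operator. We prove that it holds whenever the orders $a_j$ of the zeros satisfy $\sum_j\lfloor (a_j+1)/(p+1)\rfloor<g$, with no condition on the poles, and that this bound is optimal for every $g$ and $p$. For differentials with simple poles, we locate the threshold up to a factor of two. We also prove an existence theorem for primitive $k$-differentials with $p\nmid k$, and deduce that all their strata of genus at least three are non-empty for $k\geq2$ and $p\geq5$. The gluing of flat polygons is replaced by a trace formula which reduces to a constant term identity of Dyson.
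\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field, and let $\omega\neq0$ be a rational differential on $X$. At every point, $\omega$ has an order and a residue. These numbers obey three classical constraints. The orders add up to $2g-2$, the residues add up to zero, and the residue at a simple pole does not vanish.

Over $\CC$, Gendron and Tahar \cite{GT} proved that there is no other constraint when $g\geq1$. They also treated genus zero and $k$-differentials, extending the existence theorem of Masur and Smillie \cite{MS}. Their results tell which twisted differentials exist, which is what one needs in order to use the description of the boundary of the strata in \cite{BCGGM1,BCGGM2}. They were also the starting point for the study of the residue map as a fibration, see \cite{CMST} and the survey \cite{CY}. The proofs glue flat polygons, half-planes and cylinders.

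The problem itself is algebraic, and the strata are now being studied over other fields. Grushevsky, Holmes and M\"oller \cite{GHM} compactify them in every characteristic and count their components when the characteristic is large. Hippold \cite{Hi} studies the loci of exact differentials. Differentials with prescribed residues in characteristic $p$ have been considered on the projective line, when there is a single zero: in connection with the bad reduction of covers in \cite{BWZ}, and from an enumerative viewpoint in \cite{FR}. For one fixed stratum, the theorem of \cite{GT} spreads out to all but finitely many characteristics. This does not identify the excluded primes, and gives nothing when $p$ is fixed and the stratum varies. Our subject is the following question.

\begin{center}
\emph{In a given characteristic $p$, for which orders can the residues\\ of a differential be prescribed arbitrarily?}
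\end{center}

\subsection{Definitions}

Throughout, $K$ is an algebraically closed field of characteristic $p>0$. A \emph{signature} of genus $g$ is a tuple
\[
\mu=(a_1,\dots,a_n;-b_1,\dots,-b_s),\qquad a_j\geq0,\quad b_i\geq1,\quad s\geq1,
\]
whose entries add up to $2g-2$. The \emph{stratum} $\Omega\mathcal M_g(\mu)$ consists of the smooth connected projective curves of genus $g$ over $K$, with distinct points $z_j$, $x_i$ and a differential with divisor $\sum a_jz_j-\sum b_ix_i$. As in \cite{GT}, the \emph{residual space} is
\[
\cR(\mu)=\Big\{r\in K^s:\ \sum r_i=0,\ \text{and } r_i\neq0\text{ if }b_i=1\Big\}.
\]
The \emph{residue map} $\Omega\mathcal M_g(\mu)\to\cR(\mu)$ sends $\omega$ to $(\Res_{x_i}\omega)_i$, and we call the elements of its image \emph{realizable}. Two integers measure the size of the zeros relative to $p$:
\[
\tau(\mu)=\sum_{j=1}^n\Big\lfloor\frac{a_j+1}{p+1}\Big\rfloor,
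\qquad
\sigma(\mu)=\sum_{j=1}^n\Big\lfloor\frac{a_j}{p}\Big\rfloor .
\]
We have $\tau(\mu)\leq\sigma(\mu)$, and each of them vanishes exactly when all $a_j<p$.

\subsection{Abelian differentials of genus at least one}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $g\geq1$.
\begin{enumerate}[i)]
\item If $\mu$ is a signature of genus $g$ with $\tau(\mu)<g$, then the residue map is surjective.
\item If $\tau(\mu)=g$, then its image is dense.
\item For every $p$ and $g$, there is a signature with $\tau(\mu)=g$ whose residue map is not surjective.
\end{enumerate}
\end{thm}

Nothing is assumed about the number of zeros, or about the number and orders of the poles. In particular, the theorem of Gendron and Tahar holds in every positive genus as soon as each zero has order less than $p$. When the zeros are too large, new obstructions appear.

\begin{thm}\label{thm:cartier}
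Let $\mu$ be a signature of genus $g\geq0$, and let $\beta$ be the sum of those $b_i$ which are at least $2$.
\begin{enumerate}[i)]
\item If $\sigma(\mu)>2g+\beta$, then no configuration with exactly two residues outside $\FF_p$ is realizable. In particular, the residue map is not surjective if $s\geq2$.
\item If $\beta=0$, $\sigma(\mu)>2g-2$ and some $a_j$ is congruent to $-1$ modulo $p$, then no configuration in $\FF_p^s$ is realizable.
\end{enumerate}
\end{thm}

Thus, for a stratum with $s\geq2$ poles, all of them simple, the residue map is surjective if $\sigma(\mu)<g$ and is not surjective if $\sigma(\mu)>2g$. The two theorems decide some of the strata between these bounds, but we do not obtain a complete classification there.

\subsection{Pluridifferentials}

Let $k\geq2$ be prime to $p$. We write the signature of a $k$-differential as $(m_1,\dots,m_n;-k\ell_1,\dots,-k\ell_s)$, where $s\geq0$, $\ell_i\geq1$ and no $m_j$ is a negative multiple of $k$. At a pole of order $k\ell_i$, a $k$-differential is formally the $k$-th power of a differential $\eta$, and its \emph{$k$-residue} is $(\Res\eta)^k$. A tuple $R\in K^s$ is \emph{admissible} if $R_i\neq0$ whenever $\ell_i=1$. A $k$-differential is \emph{primitive} if it is not the $d$-th power of a $(k/d)$-differential for any $d>1$.

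\begin{thm}\label{thm:k}
Fix a signature of $k$-differentials of genus $g$, and put $L=\sum\ell_i$.
\begin{enumerate}[i)]
\item If $L+2\leq(p-1)(g-1)$, then every non-zero admissible tuple is the tuple of $k$-residues of a primitive $k$-differential with this signature.
\item If $L+4\leq(p-1)(g-2)$, then the same holds for every admissible tuple.
\end{enumerate}
\end{thm}

Here nothing is assumed about the $m_j$. We do not claim that these two bounds are optimal.

\subsection{Abelian differentials of genus zero}

In genus zero the residue map can fail to be surjective even over $\CC$. We do not describe its image in general. We show that one additional pair of simple poles removes every obstruction, and this is the core of Theorems~\ref{thm:main} and~\ref{thm:k}.

\begin{thm}\label{thm:zero}
Let $\mu=(a_1,\dots,a_n;-b_1,\dots,-b_s)$ satisfy $\sum a_j=\sum b_i$ and $a_j<p$ for all $j$. For every $r\in\cR(\mu)$ there is $c\in K^*$ such that $(r,c,-c)$ is realizable in the stratum $\Omega\mathcal M_0(a_1,\dots,a_n;-b_1,\dots,-b_s,-1,-1)$.
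\end{thm}

\subsection{Applications}

Once the poles are fixed, no odd prime is exceptional in large genus.

\begin{prop}\label{prop:few}
If $g\geq1$ and $\sum b_i\leq(p-2)g+1$, then the residue map is surjective, whatever the orders of the zeros.
\end{prop}

The second application carries the non-emptiness theorems of \cite{MS} and \cite{GT} over to characteristic $p$.

\begin{prop}\label{prop:nonempty}
Let $k\geq2$ be prime to $p$ and suppose that $(p-1)(g-2)\geq4$. Then every tuple of integers with sum $k(2g-2)$ is the tuple of orders of a primitive $k$-differential of genus $g$ over $K$.
\end{prop}

For $p\geq5$ the condition reads $g\geq3$. It cannot be weakened, since in genus two a holomorphic quadratic differential with a single zero is a square. The last application refines the theorem of Gendron and Tahar in characteristic zero.

\begin{prop}\label{prop:good}
Let $O$ be the ring of integers of $\overline{\QQ}_p$ and suppose that $\tau(\mu)<g$. Let $r\in O^s$ have sum zero, with $r_i$ a unit whenever $b_i=1$. Then $r$ is realized with good reduction: there is a smooth proper curve of genus $g$ over $O$, with disjoint sections $z_j$, $x_i$ and a relative differential with divisor $\sum a_jz_j-\sum b_ix_i$ and residues $r$.
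\end{prop}

\subsection{Organization of the article}

Section~\ref{sec:tools} reduces our existence problems to genus zero. The smoothing argument is a dimension count, of the kind used by Eisenbud and Harris for limit linear series \cite{EH} and by Farkas and Pandharipande for twisted canonical divisors \cite{FP}. It needs no separability assumption at the nodes.

Section~\ref{sec:zero} proves Theorem~\ref{thm:zero}. The difficulty comes from resonances. When a partial sum of the residues vanishes, some solutions of the problem degenerate, and modulo $p$ there are patterns of vanishing sums that do not occur over $\CC$. In \cite{GT} a surviving solution is exhibited by ordering the residues by argument. We show instead that a function which vanishes on all degenerate solutions has non-zero trace (Proposition~\ref{prop:trace}).

Section~\ref{sec:positive} contains the proofs of Theorems~\ref{thm:main}, \ref{thm:cartier} and~\ref{thm:k}, and Section~\ref{sec:appl} those of the applications.

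\subsection{Conventions}

A \emph{zero} of an abelian differential is a marked point of order $a\geq0$. It is \emph{small} if $a<p$. A \emph{pole of order $b$} is a point where the order is $-b$. Neighborhoods are taken in the Zariski or \'etale topology.

\section{Toolbox}\label{sec:tools}

\subsection{The residue map in genus zero}

For a signature $\mu$ of genus zero, let $P(\mu)$ be the variety of tuples $(z_j,x_i,\omega)$ on a fixed $\PP^1$. It is a $\mathbb G_m$-bundle over a configuration space, so it is smooth of dimension $n+s+1$. Let $H\subset K^s$ be the hyperplane $\sum r_i=0$.

\begin{lem}\label{lem:smooth}
If all zeros are small, then the residue map $P(\mu)\to H$ is smooth. In particular, if $n+s\geq3$, its non-empty fibers have dimension $n-1$ modulo $\mathrm{PGL}_2$.
\end{lem}

\begin{proof}
Choose a coordinate in which all marked points are finite. Differentiating the product formula for $\omega$ shows that its first order variations are the forms $f\omega$, where $f$ is any rational function whose poles are simple and lie at marked points of order prime to $p$. The corresponding variation of $r_i$ is $\Res_{x_i}(f\omega)$.

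Let $v\in H$ and $\eta=\sum v_i\,dx/(x-x_i)$. As $a_j<p$, there is a polynomial $h_j$ such that $\eta-dh_j$ has order at least $a_j-1$ at $z_j$. As $\sum b_i=\sum a_j+2$, there is a rational function $h$ with polar divisor at most $\sum b_ix_i$ and with $h\equiv h_j$ modulo $(x-z_j)^{a_j}$ for all $j$. The form $\eta-dh$ has residues $v$ and is regular away from the $x_i$. It has order at least $a_j-1$ at $z_j$. Its pole at $x_i$ has order at most $b_i+1$, and at most $b_i$ if $p\mid b_i$. Hence $f=(\eta-dh)/\omega$ is of the required kind.
\end{proof}

We will use this lemma through the Jacobian criterion, in the following form. Suppose that a system of equations on a smooth variety depends on parameters $t$, and that for $t=0$ it has a solution at which the differentials of the equations are independent. Then near this solution the total space of solutions is smooth over the space of parameters. In particular, there are nearby solutions at which no parameter vanishes.

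The next lemma is well known in characteristic zero, where it needs no bound on $M$.

\begin{lem}\label{lem:exact}
Let $\omega=dx/\prod(x-x_i)^{b_i}$ have at least two distinct poles $x_i\in K$, and suppose that $M=\sum b_i\leq p+1$. Then at least two residues of $\omega$ are non-zero.
\end{lem}

\begin{proof}
By the residue theorem it suffices to find one. Suppose that all residues vanish. Then all $b_i\geq2$, so all $b_i\leq M-2\leq p-1$. Integrating partial fractions gives $\omega=dh$, where $h$ has degree at most $M-2$ and $h(\infty)=0$. Write $h=\sum_{j\geq1}h_jx^{-j}$ at infinity. Then $jh_j=0$ for $j\leq M-2$, so $h$ vanishes to order at least $M-1$. This exceeds its degree.
\end{proof}

\subsection{Smoothing}

Let $k\geq1$ be prime to $p$. Fix $g\geq1$, arbitrary integers $m_1,\dots,m_n$ and positive integers $\ell_1,\dots,\ell_s$ with $\sum m_j-k\sum\ell_i=k(2g-2)$. If $k=1$ we assume $s\geq1$.

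\begin{defn}\label{def:model}
A \emph{model} for these orders consists of the following data.
\begin{enumerate}[a)]
\item An abelian differential $\omega_0$ on $\PP^1$ whose marked points are
\begin{itemize}
\item small zeros $w_1,\dots,w_N$, of orders $\kappa_1-1,\dots,\kappa_N-1$;
\item poles $x_1,\dots,x_s$, of orders $\ell_i$ and with residues $r_i$;
\item simple poles $y_l^+,y_l^-$ for $1\leq l\leq h$, with residues $c_l$ and $-\zeta_lc_l$, where $\zeta_l^k=1$.
\end{itemize}
If $k\geq2$, we require that $h\geq1$ and that $\zeta_1$ has order $k$.
\item Partitions $\{1,\dots,N\}=\bigsqcup W_\alpha$ and $\{1,\dots,n\}=\bigsqcup Z_\alpha$ into non-empty blocks, indexed by the same set, such that $g=h+\sum_\alpha(|W_\alpha|-1)$ and
\begin{equation}\label{eq:block}
\sum_{j\in Z_\alpha}m_j=k\Big(\sum_{\nu\in W_\alpha}(\kappa_\nu+1)-2\Big)\quad\text{for all }\alpha.
\end{equation}
\end{enumerate}
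\end{defn}

\begin{prop}\label{prop:smoothing}
Given a model, there is a primitive $k$-differential on a smooth curve of genus $g$, with divisor $\sum m_jz_j-k\sum\ell_ix_i$ and with $k$-residue $r_i^k$ at $x_i$. If $k=1$, it can be chosen at a point where the fiber of the residue map has dimension $2g-1+n$.
\end{prop}

\begin{proof}
\emph{The nodal curve.} Let $X_0$ be obtained from $\PP^1$ by identifying $y_l^+$ with $y_l^-$ for each $l$. If $W_\alpha=\{\nu\}$ and $Z_\alpha=\{j\}$ are both singletons, put $z_j=w_\nu$. Let $A$ be the set of the other indices $\alpha$. For $\alpha\in A$, attach a projective line $Y_\alpha$ to $X_0$ at the points $w_\nu$ with $\nu\in W_\alpha$, and mark distinct smooth points $z_j$, $j\in Z_\alpha$, on it. We obtain a stable pointed curve $X$ of genus $g$.

Let $B$ be the base of an algebraic miniversal deformation of $X$. It is smooth of dimension $3g-3+n+s$. The nodes have local equations $uv=q_l$ and $uv=q_\nu$, where the $q_l$ and $q_\nu$ are part of a system of coordinates on $B$ \cite{DM,Kn}. At $w_\nu$, we take for $u$ the coordinate which vanishes on $Y_\alpha$. Let $\lambda$ be a common multiple of the $\kappa_\nu$, and define $B'\to B$ by
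\[
q_\nu=\theta_\nu\,t_\alpha^{\lambda/\kappa_\nu}\qquad(\alpha\in A,\ \nu\in W_\alpha).
\]
Here $\theta_\nu=1$ for one chosen $\nu$ in each block, and the other $\theta_\nu$ vary in $\mathbb G_m$. Then $B'$ is smooth, of the same dimension as $B$. Let $\pi:\cX\to B'$ be the induced family.

\smallskip
\emph{The line bundle.} The component $Y_\alpha$ persists over $\{t_\alpha=0\}$. It supports a Cartier divisor $T_\alpha$ on $\cX$, with equation $t_\alpha^\lambda$ at its smooth points and $u^{\kappa_\nu}$ at the node $w_\nu$. These equations are compatible, because
\begin{equation}\label{eq:glue}
u^{\kappa_\nu}v^{\kappa_\nu}=\theta_\nu^{\kappa_\nu}\,t_\alpha^\lambda .
\end{equation}
Put
\[
\cL=\omega_\pi^{\otimes k}\Big(k\sum\ell_ix_i-\sum m_jz_j-k\sum T_\alpha\Big).
\]
On $X$, the restriction of $\cL$ to $X_0$ is generated by $\omega_0^k$. Its restriction to $Y_\alpha$ has degree $k(|W_\alpha|-2)-\sum_{Z_\alpha}m_j+k\sum_{W_\alpha}\kappa_\nu$, which is zero by~\eqref{eq:block}. By~\eqref{eq:glue}, the gluing of these trivial bundles at $w_\nu$ depends on $\theta$ only through the factor $\theta_\nu^{k\kappa_\nu}$. At the chosen node of each block, the generators can be matched by rescaling the one on $Y_\alpha$. Therefore the set of $\theta$ for which $\cL|_X$ is trivial is finite and non-empty. Fix such a $\theta$.

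At the corresponding point of $B'$ we have $h^0(\cL|_X)=1$ and $h^1(\cL|_X)=g$. So $R\pi_*\cL$ is locally represented by a map $\cO\to\cO^g$ which vanishes at this point \cite[\S5]{Mu}. Over the zero locus $Z$ of this map, $\cL$ has a section which does not vanish anywhere on $X$. After shrinking, it does not vanish anywhere. Its non-zero multiples $\xi$ are parametrized by $Z\times\mathbb G_m$. Since $p\nmid k$, the $k$-residues of $\xi$ at the $x_i$ are regular functions on this space.

Let $F\subset Z\times\mathbb G_m$ be the locus where they equal $r_i^k$, and let $o\in F$ be the point given by $\omega_0^k$. Put $\epsilon=1$ if $k=1$ and $\epsilon=0$ otherwise. By the residue theorem, $s-\epsilon$ equations suffice to define $F$. Hence every component of $F$ has dimension at least
\[
D=(3g-3+n+s)-g+1-(s-\epsilon)=2g-2+n+\epsilon .
\]

\smallskip
\emph{The boundary.} Let $F_0\subset F$ be the locus where the $h+|A|$ functions $q_l$, $t_\alpha$ all vanish. At a point of $F_0$, the restriction of $\xi$ to the normalization of $X_0$ is the $k$-th power of a differential with the same orders as $\omega_0$. This differential has finitely many possible residues at the $x_i$. Near $o$, its residues at $y_l^\pm$ are of the form $c_l',-\zeta_lc_l'$, with the same $\zeta_l$. If $k\geq2$, the residue theorem imposes a non-trivial affine condition on the $c_l'$, because $\zeta_1\neq1$. So the $c_l'$ depend on $h-1+\epsilon$ parameters.

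By Lemma~\ref{lem:smooth}, the curve $X_0$ with its differential then depends on at most $(N-1)+(h-1+\epsilon)$ parameters. Each pointed line $Y_\alpha$ depends on $|W_\alpha|+|Z_\alpha|-3$ parameters. As above, these data leave finitely many possibilities for $\theta$. Therefore
\[
\dim_oF_0+h+|A|\ \leq\ N-2+2h+\epsilon+\sum_\alpha\big(|W_\alpha|+|Z_\alpha|-2\big)\ =\ D .
\]
The sum may be taken over all $\alpha$, since those outside $A$ contribute zero. By Krull's theorem, each component of $F$ through $o$ has dimension exactly $D$, and none of the functions $q_l$, $t_\alpha$ vanishes identically on it. Its general point is thus a $k$-differential on a smooth curve, with the required orders and $k$-residues. The assertion on dimension follows, since $B'\to B$ is flat and quasi-finite where the $t_\alpha$ are non-zero.

\smallskip
\emph{Primitivity.} Let $d>1$ divide $k$. Map the spectrum of a discrete valuation ring to $F$, so that the closed point goes to $o$ and the generic fiber is smooth. The total space of the resulting family is normal, and remains so after finite extension of the ring. Let $U$ be the complement in it of the marked sections and of the $Y_\alpha$. The $d$-th roots of $\xi$ in $\omega_\pi^{\otimes k/d}$ form a finite \'etale cover of $U$. If it had a section over the geometric generic fiber, then after a finite extension it would have one over $U$, by normality. Its restriction to the special fiber would be a constant multiple of $\omega_0^{k/d}$. But this is a section of $\omega_{X_0}^{\otimes k/d}$ at the first node only if $\zeta_1^{k/d}=1$, which is false. Since being a $d$-th power is a constructible condition, the general point of each component through $o$ is primitive.
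\end{proof}

\section{Abelian differentials of genus zero}\label{sec:zero}

We first solve a local problem for simple poles (Section~\ref{sec:trace}), which lets us insert them near the zeros of a given differential (Section~\ref{sec:insert}). We then construct a suitable differential carrying the poles of higher order (Section~\ref{sec:higher}).

\subsection{A trace formula}\label{sec:trace}

Let $1\leq d\leq a$ and $m=a-d+1$. The residue of the form $u^a\,du/\prod_{i=1}^d(u-u_i)$ at $u_i$ is
\[
\rho_i=\frac{u_i^a}{\prod_{j\neq i}(u_i-u_j)} .
\]

\begin{lem}\label{lem:volume}
Over any field,
\[
\frac{d\rho_1}{\rho_1}\wedge\dots\wedge\frac{d\rho_d}{\rho_d}
=m(m+1)\cdots a\ \frac{du_1}{u_1}\wedge\dots\wedge\frac{du_d}{u_d}.
\]
\end{lem}

\begin{proof}
By Lagrange interpolation, $\sum_i\rho_iu_i^{-j}$ equals $1$ for $j=m$ and $0$ for $m<j\leq a$. Differentiating, we get
\[
\sum_i\rho_iu_i^{-j}\,\frac{d\rho_i}{\rho_i}=j\sum_i\rho_iu_i^{-j}\,\frac{du_i}{u_i}\qquad(m\leq j\leq a).
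\]
Take the exterior product of these $d$ identities, and divide by the determinant of $(\rho_iu_i^{-j})$. This determinant is a non-zero multiple of a Vandermonde determinant.
\end{proof}

To solve $\rho_i=r_i$, we clear denominators. Let $\Lambda=\ZZ[r_1,\dots,r_d]$ and
\[
f_i=u_i^a-r_i\prod_{j\neq i}(u_i-u_j),\qquad E=\Lambda[u_1,\dots,u_d]/(f_1,\dots,f_d).
\]
Since $d-1<a$, the term of highest degree of $f_i$ in the variables $u$ is $u_i^a$. So $E$ is a free $\Lambda$-module, with basis the monomials of degree less than $a$ in each variable. Clearing denominators has introduced degenerate solutions, at which some $u_i$ vanishes. The next formula does not see them.

\begin{prop}\label{prop:trace}
We have
\[
\Tr_{E/\Lambda}\big((u_1\cdots u_d)^m\big)=d!\;m(m+1)\cdots a\ \,r_1\cdots r_d .
\]
\end{prop}

\begin{proof}
Put $\varphi=(u_1\cdots u_d)^m$. The $f_i$ are homogeneous if the $u_i$ have weight $1$ and the $r_i$ have weight $m$. Hence $\Tr\varphi$ is a homogeneous polynomial of degree $d$ in $r$. Modulo $r_i$, the element $u_i$ is nilpotent, so $r_i$ divides $\Tr\varphi$. Thus $\Tr\varphi=C\,r_1\cdots r_d$ for an integer $C$.

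We compute $C$ over $\CC$. For small $r$, we have $|f_i-u_i^a|<1$ on the closed unit polydisc, and all common zeros of the $f_i$ lie in its interior. The logarithmic residue formula and Rouch\'e's principle \cite[Chapter~I]{AY} give
\[
\Tr\varphi=\frac1{(2\pi\sqrt{-1})^d}\int_{|u_1|=\dots=|u_d|=1}\varphi\ \frac{df_1}{f_1}\wedge\dots\wedge\frac{df_d}{f_d}.
\]
Now $f_i=u_i^a(1-r_i/\rho_i)$, where $1/\rho_i$ is a Laurent polynomial. So
\[
\frac{df_i}{f_i}=a\,\frac{du_i}{u_i}+\frac{r_i}{\rho_i}\,\frac{d\rho_i}{\rho_i}+O(r_i^2).
\]
Extract the coefficient of $r_1\cdots r_d$ and apply Lemma~\ref{lem:volume}. We find that $C$ is $m(m+1)\cdots a$ times the constant term of
\[
\frac{\varphi}{\rho_1\cdots\rho_d}=\prod_{i\neq j}\Big(1-\frac{u_j}{u_i}\Big)=V(u_1,\dots,u_d)\,V(u_1^{-1},\dots,u_d^{-1}),
\]
where $V$ is the Vandermonde determinant. As $V$ is a sum of $d!$ distinct monomials with coefficients $\pm1$, this constant term is $d!$. (This is the simplest case of Dyson's identity \cite{Dy}.)
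\end{proof}

\begin{cor}\label{cor:local}
Suppose that $a<p$. For every $r\in(K^*)^d$ there are distinct $u_1,\dots,u_d\in K^*$ with $\rho_i(u)=r_i$ for all $i$, and the map $\rho$ is \'etale at $u$.
\end{cor}

\begin{proof}
Specialize $E$ at $r$. The trace of $(u_1\cdots u_d)^m$ is then non-zero in $K$, so this element is not nilpotent. Hence the $f_i$ have a common zero with all $u_i\neq0$. The equations $f_i=0$ force the $u_i$ to be distinct. The last assertion follows from Lemma~\ref{lem:volume}.
\end{proof}

\subsection{Inserting simple poles}\label{sec:insert}

\begin{lem}\label{lem:insert}
Let $0\leq d_j\leq a_j<p$. Let $\omega_0$ be a differential on $\PP^1$ with zeros of orders $a_j-d_j$ and with residues $r^0$. Consider the signature with zeros of orders $a_j$, the poles of $\omega_0$, and $\sum d_j$ new simple poles. Extend $r^0$ by zero at the new poles. Let $r$ be a vector indexed by all the poles, which has sum zero and is non-zero at each new pole. Then $r^0+\varepsilon r$ is realizable for some $\varepsilon\in K^*$.
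\end{lem}

\begin{proof}
Choose a coordinate in which all marked points are finite, and let $\omega$ vary near $\omega_0$ among the differentials with the same orders. Distribute the new poles into sets $I_j$ of size $d_j$. Put $m_j=a_j-d_j+1$ and let $\lambda$ be a common multiple of the $m_j$. Consider
\[
\widetilde\omega=\omega\cdot\prod_j\prod_{i\in I_j}\frac{x-z_j}{x-z_j-t^{\lambda/m_j}u_i},
\]
where the $u_i$ are non-zero, and distinct within each $I_j$. In a neighborhood of $t=0$, this form has the required orders whenever $t\neq0$.

Its residue at a new pole $i\in I_j$ is $t^\lambda\gamma_i\,\rho_i\big((u_l)_{l\in I_j}\big)$, where $\rho$ is formed with $(a,d)=(a_j,d_j)$. Here $\gamma_i$ is a regular function of $(\omega,u,t)$, and its value at $t=0$ is the leading coefficient of $\omega$ at $z_j$. The residues at the old poles are also regular functions, and at $t=0$ they are those of $\omega$. We impose
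\[
\gamma_i\rho_i=r_i\ \text{ at the new poles},\qquad
\Res_{x_i}\widetilde\omega=r_i^0+t^\lambda r_i\ \text{ at all the old poles but one}.
\]
At $t=0$, the second group of equations involves only $\omega$. It is satisfied by $\omega_0$, with independent differentials by Lemma~\ref{lem:smooth}. For $\omega=\omega_0$, the first group has a solution at which it is \'etale in $u$, by Corollary~\ref{cor:local}. So there is a solution with $t\neq0$. Take $\varepsilon=t^\lambda$. The remaining residue is correct by the residue theorem.
\end{proof}

\subsection{Poles of higher order}\label{sec:higher}

\begin{prop}\label{prop:background}
Consider a signature of genus zero with small zeros, two distinguished poles of orders $e,e'\geq1$, and further poles of orders $b_1,\dots,b_s\geq2$, where $s\geq0$. There is a differential over $K$ with this signature, whose residues are $1$ and $-1$ at the distinguished poles and $0$ at the others.
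\end{prop}

For a single zero, we deduce this from the following result of Gendron and Tahar \cite[Lemme~3.1]{GT}. It is the only existence result in characteristic zero that we use.

\begin{quote}
\emph{Over $\CC$, in a stratum of genus zero with one zero and at least one pole of order at least two, every non-zero element of the residual space is realizable.}
\end{quote}

\begin{lem}\label{lem:onezero}
Proposition~\ref{prop:background} holds if there is at most one zero.
\end{lem}

\begin{proof}
If all poles are simple, take $dx/x$. Otherwise there is one zero, of order $a<p$. The result just quoted gives a solution $\omega$ over $\CC$. By the Nullstellensatz there is one over $\overline\QQ$, hence over $\overline{\QQ}_p$. Put the zero at infinity and the distinguished poles at $0$ and $1$. Listing all the poles together, we have $\omega=C\,dx/\prod(x-x_l)^{e_l}$ with $\sum e_l=a+2\leq p+1$. We show that $\omega$ has good reduction.

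Take two poles $x_i\neq x_j$. Put $y=(x-x_i)/(x_j-x_i)$, and let $\Delta$ be the disc $|y|\leq1$. For a suitable constant $C'$,
\[
\frac{\omega}{C'}=\frac{dy}{\prod_{x_l\in\Delta}(y-y_l)^{e_l}\prod_{x_l\notin\Delta}(1-y/y_l)^{e_l}} .
\]
This form reduces to $\overline\omega=dy/\prod_{x_l\in\Delta}(y-\overline y_l)^{e_l}$, which has poles at $0$ and $1$. By partial fractions over the valuation ring, the residue of $\overline\omega$ at a pole is the reduction of the sum of the residues of $\omega/C'$ in the corresponding residue class. By Lemma~\ref{lem:exact}, two of these sums are non-zero. So the two distinguished poles lie in $\Delta$, in different residue classes. This means that $\Delta$ is the disc $|x|\leq1$.

As $i$ and $j$ were arbitrary, the $x_l$ are integral and have distinct reductions. Taking $y=x$, we also see that the residue $1/C$ of $\omega/C$ at $0$ is a unit. Hence the reduction of $\omega$ is a solution over $\overline{\FF}_p\subset K$.
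\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:background}]
We argue by induction on the number $n$ of zeros, and may assume $n\geq2$.

Suppose first that $a_j<e$ for some $j$. By induction there is a solution $\omega$ in which this zero is omitted and the first distinguished pole $x_0$ has order $e-a_j$. Let $\omega$ vary, and multiply it by $\big((x-x_0-t)/(x-x_0)\big)^{a_j}$. By Lemma~\ref{lem:smooth} we can keep the residues constant and reach $t\neq0$. The case $a_j<e'$ is the same. So we assume that $a_j\geq\max(e,e')$ for all $j$.

\smallskip
\emph{Cutting the signature in two.} Since $a_1\geq e$ and $a_2\geq e'$, we have $0<a_1+1-e<\sum b_i$. So there are $i<s$ and $f$ with
\[
a_1+2=e+b_1+\dots+b_i+f,\qquad 1\leq f\leq b_{i+1}.
\]
The first signature has the zero $a_1$, distinguished poles of orders $e,f$, and the poles $b_1,\dots,b_i$. The second has the zeros $a_2,\dots,a_n$, distinguished poles of orders $f',e'$, and further poles chosen as follows.
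\begin{itemize}
\item If $f=1$, put $b=0$ and $f'=1$, and take the poles $b_{i+1},\dots,b_s$.
\item If $f\geq2$, put $b=b_{i+1}$ and $f'=b+2-f\geq2$, and take the poles $b_{i+2},\dots,b_s$.
\end{itemize}
In both cases $b=f+f'-2$, and both signatures have genus zero. By induction they have solutions. Put their distinguished poles at $0$ and $\infty$, in this order, and rescale the solutions to
\[
\omega_1=x^{f-2}G_1(1/x)\,dx,\qquad \omega_2=y^{-f'}G_2(y)\,dy,\qquad G_1(0)=G_2(0)=1 .
\]
We let $G_1$ and $G_2$ vary by moving the zeros and the undistinguished poles. The residues at the undistinguished poles have independent differentials with respect to these variations. This follows from Lemma~\ref{lem:smooth}, because neither $\mathrm{PGL}_2$ nor rescaling changes a vanishing residue.

\smallskip
\emph{Gluing.} For two parameters $t,t'$ put
\[
\omega=x^{f-2}\,G_1(1/x)\,(1-tx)^{-b}\,G_2(tt'x)\,dx .
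\]
Near $t=t'=0$, this form has the required signature whenever $tt'\neq0$. In the coordinate $y=tt'x$ we have
\[
\omega=(-1)^b\,t^{1-f}\,t'^{\,f'-1}\,\omega',\qquad
\omega'=y^{-f'}G_2(y)\,(1-t'/y)^{-b}\,G_1(tt'/y)\,dy .
\]
At $t=t'=0$, the forms $\omega$ and $\omega'$ become $\omega_1$ and $\omega_2$. Let $S$ be the locus where $\omega$ has no residue at the undistinguished poles of the first signature, and $\omega'$ has none at those of the second. Near our initial point, $S$ is smooth over the $(t,t')$-plane, and the functions $U=\Res_0\omega$ and $U'=\Res_\infty\omega'$ are units on $S$.

If $f=1$, any nearby point of $S$ with $tt'\neq0$ gives a solution after rescaling. If $f\geq2$, the residue at $x=1/t$ must also vanish. By the residue theorem, this is the condition
\[
t^{f-1}U+(-1)^b\,t'^{\,f'-1}U'=0 .
\]
It defines a hypersurface of $S$ through the initial point. This hypersurface meets $\{tt'=0\}$ only in $\{t=t'=0\}$, which has codimension two in $S$. So it contains points with $tt'\neq0$, and these give solutions.
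\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Since $\sum a_j=\sum b_i$, we can choose integers $0\leq d_j\leq a_j$ whose sum is the number of simple poles of $\mu$. Apply Proposition~\ref{prop:background} with zeros of orders $a_j-d_j$, with $e=e'=1$, and with the poles of $\mu$ of order at least two. Then apply Lemma~\ref{lem:insert} to the vector $(r,0,0)$. We obtain a differential with residues $(\varepsilon r,1,-1)$ for some $\varepsilon\neq0$, and we divide it by $\varepsilon$.
\end{proof}

\section{Differentials of genus at least one}\label{sec:positive}

\subsection{Existence of abelian differentials}

\begin{proof}[Proof of Theorem~\ref{thm:main}, i) and ii)]
We construct a model with $k=1$, $m_j=a_j$, $\ell_i=b_i$ and $Z_j=\{j\}$. Put
\[
n_j=1+\Big\lfloor\frac{a_j+1}{p+1}\Big\rfloor=\Big\lceil\frac{a_j+2}{p+1}\Big\rceil .
\]
Then $2n_j\leq a_j+2\leq(p+1)n_j$. For the first inequality, note that $a_j+2\geq3(n_j-1)+1\geq 2n_j$ if $n_j\geq2$. So we can choose a block $W_j$ of $n_j$ integers $\kappa_\nu\in[1,p]$ with $\sum_{W_j}(\kappa_\nu+1)=a_j+2$. This is~\eqref{eq:block}. Put $h=g-\tau(\mu)=g-\sum(n_j-1)$. Then
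\[
\sum_\nu(\kappa_\nu-1)=\sum a_j-2\tau(\mu)=\sum b_i+2h-2 .
\]
Thus the small zeros of orders $\kappa_\nu-1$, the poles of $\mu$ and $2h$ simple poles form a signature of genus zero.

Suppose that $h\geq1$ and let $r\in\cR(\mu)$. Assign the residues $1,-1$ to $h-1$ of the pairs of simple poles. Theorem~\ref{thm:zero} provides residues $c,-c$ for the last pair, and a differential $\omega_0$ with all these residues. This is a model, so $r$ is realizable by Proposition~\ref{prop:smoothing}.

If $h=0$, then by Lemma~\ref{lem:smooth} a model exists for all $r$ in a dense open subset of $\cR(\mu)$. We conclude in the same way.
\end{proof}

\subsection{Obstructions from the Cartier operator}

The Cartier operator $\Car$ acts on the rational differentials of a smooth curve \cite{Ca}. In any local coordinate it is given by
\[
\Car\Big(\sum_jc_j\,t^{j}\,\frac{dt}{t}\Big)=\sum_jc_{pj}^{1/p}\,t^{j}\,\frac{dt}{t}.
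\]
So $\Car$ does not increase the order of a pole, and it replaces a residue by its $p$-th root. If $\omega$ has order $a\geq0$ at a point, then $\Car\omega$ has order at least $\lfloor a/p\rfloor$ there, with equality if $p\mid a+1$.

\begin{proof}[Proof of Theorem~\ref{thm:cartier}]
Let $\omega$ have signature $\mu$ and put $\eta=\Car\omega-\omega$. Then $\eta$ vanishes on the divisor $\sum\lfloor a_j/p\rfloor z_j$, of degree $\sigma(\mu)$. Its poles are bounded by those of $\omega$, and it is regular at each simple pole of $\omega$ whose residue lies in $\FF_p$.

In case i), $\eta$ has two non-zero residues, so $\eta\neq0$. Its polar divisor has degree at most $\beta+2$. Hence $\sigma(\mu)\leq2g+\beta$, a contradiction. For $s\geq2$, an example of such a configuration is $(c,\,2-s-c,\,1,\dots,1)$ with $c\notin\FF_p$.

In case ii), $\eta$ is holomorphic and has more than $2g-2$ zeros, so $\Car\omega=\omega$. At a zero with $p\mid a_j+1$, this gives $\lfloor a_j/p\rfloor=a_j$. That is impossible, as $a_j\geq1$.
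\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, iii)]
Take $g$ zeros of order $2p$, two zeros of order $p-1$, and $s=(2g+2)(p-1)+2$ simple poles. This is a signature of genus $g$, with $\tau(\mu)=g$ and $\sigma(\mu)=2g$. As $s$ is even, $(1,-1,\dots,1,-1)$ belongs to $\cR(\mu)$. It is not realizable, by Theorem~\ref{thm:cartier}~ii).
\end{proof}

\subsection{Pluridifferentials}

Let $k\geq2$ be prime to $p$, and let $\zeta\in K$ be a root of unity of order $k$. In the following proof the $m_j$ may be arbitrary integers.

\begin{proof}[Proof of Theorem~\ref{thm:k}]
We use a model with one block $W$ and one block $Z$, and with $h=2$ or $h=3$. It has $N=g-h+1$ zeros $w_\nu$, and their orders must add up to $L+2h-2$. We can choose all of them small provided that
\[
L+2h-2\leq(p-1)(g-h+1).
\]
For $h=2$ this is the hypothesis of i), and for $h=3$ it is that of ii). Condition~\eqref{eq:block} then holds, since both sides equal $k(L+2g-2)$.

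Suppose that $R\neq0$, and take $h=2$. Choose $k$-th roots $r_i$ of the $R_i$. After multiplying one non-zero root by $\zeta$ if necessary, we have $\sum r_i\neq0$. Put $\zeta_1=\zeta$ and $c_1=\sum r_i/(\zeta-1)$, so that $(r,c_1,-\zeta c_1)$ has sum zero. Theorem~\ref{thm:zero} adds a pair $(c_2,-c_2)$ and provides $\omega_0$. Proposition~\ref{prop:smoothing} now proves i).

The hypothesis of ii) implies that of i). So it remains to treat $R=0$, which includes the case $s=0$. Take $h=3$, give the first two pairs the residues $(1,-\zeta)$ and $(-1,\zeta)$, and obtain the third pair from Theorem~\ref{thm:zero}. We conclude again by Proposition~\ref{prop:smoothing}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Strata with few poles: proof of Proposition~\ref{prop:few}}

We have
\[
\tau(\mu)\leq\sigma(\mu)\leq\frac{2g-2+\sum b_i}{p}\leq\frac{pg-1}{p}<g,
\]
so Theorem~\ref{thm:main} applies.\qed

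\subsection{Non-emptiness of strata: proof of Proposition~\ref{prop:nonempty}}

Take all the given orders as the $m_j$, and put $s=0$, so that no residue is prescribed. The proof of Theorem~\ref{thm:k}~ii) applies with $L=0$.\qed

\subsection{Good reduction: proof of Proposition~\ref{prop:good}}

The proof of Theorem~\ref{thm:main} realizes the reduction of $r$ over $\overline{\FF}_p$. By Proposition~\ref{prop:smoothing}, it does so at a point where the fiber of the residue map has dimension $2g-1+n$. Let $O'$ be the ring of integers of a finite extension of $\QQ_p$ which contains the $r_i$, and over whose residue field this point is defined.

The moduli space of pointed curves is smooth over $O'$, of relative dimension $3g-3+n+s$. As in the proof of Proposition~\ref{prop:smoothing}, the differentials with signature $\mu$ and residues $r$ are locally cut out by $g+s-1$ equations in its product with $\mathbb G_m$. They therefore form a scheme of dimension at least $2g+n$ at our point. So the components through this point are not contained in the special fiber. Hence the point lifts to the ring of integers of a finite extension, and this lift is the required differential.\qed

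\end{document}
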